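\documentclass[onecolumn,amsmath,amssymb,aps,prx,10pt]{revtex4-2}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ii}{{\rm i}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Anomalous relaxation in open quantum circuits at finite local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotic many-body system can keep relaxing at a finite rate as its coupling to the environment is switched off, provided that the thermodynamic limit is taken first. For the dissipative random phase model, this anomalous relaxation was derived from an ensemble average at infinite local dimension $q$. Here, we study the spectral gap of individual circuits at finite $q$, with $L$ sites and depolarizing rate $\gamma$. We prove that rare regions close the gap of the random phase model, and of the Haar brickwork circuit, at every finite $q$. We then prove that anomalous relaxation does occur, at every $q\geq2$, in all interacting dual-unitary circuits with quenched Haar on-site gates. Their gap is at least of order $\min\{\gamma L,1\}$. For qubits with interaction angle $0<\theta\leq\pi/3$, it equals $\gamma+2(1-\theta\cot\theta)+o(1)$ whenever $L$ and $\gamma L$ diverge. In a dual-unitary version of the random phase model, the known large-$q$ gap is recovered with $q\to\infty$ taken last.
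\end{abstract}

\maketitle

\section{Introduction}

Local noise damps an operator at a rate proportional to its size. Since chaotic dynamics makes operators grow, even very weak noise can produce a relaxation rate of order one in a large system. This effect was found in the dissipative Sachdev-Ye-Kitaev (SYK) model~\cite{sa,garcia}, where it was named anomalous relaxation. Mori~\cite{mori} connected the limiting rate with the quantum Ruelle-Pollicott resonances of Prosen~\cite{prosen}.

Floquet circuits offer a local setting in which to study it. Yoshimura and S\'a~\cite{YS} added on-site noise to the random phase model~\cite{chan} and computed the averaged dissipative form factor (DFF) of the resulting model, the DRPM, at $q\to\infty$. For depolarizing probability $p$, its decay gives the gap
\begin{equation}\label{eq:YS}
\Delta_{q=\infty}=\min\{\gamma L,\ \gamma+2\varepsilon\},\qquad \gamma=-\log(1-p),
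\end{equation}
where $\varepsilon$ is the coupling strength (our $\gamma$ is their $\varepsilon\gamma$). They expected this behavior to be generic at finite $q$ and supported the expectation with simulations of up to nine qubits.

Later work obtained the full resonance spectrum of the DRPM, again at $q\to\infty$~\cite{YS2}. At finite $q$, operator hydrodynamics can be derived for circuits that are random in time, but it is an assumption for Floquet circuits~\cite{jacoby,zhang}. Exact results exist for the all-to-all, disorder-free SYK model~\cite{ozaki} and for the resonances of finite subsystems of solvable circuits~\cite{hubner}. Closest to the present work, Kim, Kim, and Lee~\cite{kim} studied iSWAP circuits doped with Haar on-site gates. For full doping, they obtained $\Delta=\gamma+2$ by a weight truncation at strong dissipation, $\gamma\gg1$, and they examined weak dissipation numerically.

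Does Eq.~\eqref{eq:YS} describe the spectrum of a single circuit at finite $q$ and weak dissipation? We show that the answer depends on whether operators can stand still. In the DRPM they can, and one nearly decoupled site is enough to close the gap. In dual-unitary circuits~\cite{BKP} they cannot. For these circuits, we prove that the gap stays open, that the crossover occurs at $\gamma\sim1/L$ as in Eq.~\eqref{eq:YS}, and that the gap is given by a Lyapunov exponent over an explicit range of parameters. The proofs involve no truncation and no expansion in $1/q$.

\section{Results}

\subsection{Spectral gap of open Floquet circuits}

Consider $L$ sites of dimension $q\geq2$ and set $n=q^2-1$. Fix Hermitian matrices $e_0=I,e_1,\dots,e_n$ with $q^{-1}\Tr(e_ae_b)=\delta_{ab}$. Their tensor products, called strings, form an orthonormal basis of operators. The weight $N$ of a string is its number of nonidentity factors. One period consists of a unitary step $\mathcal U(\rho)=W\rho W^\dagger$, followed by the channel $\rho\mapsto(1-p)\rho+p\,\Tr(\rho)I/q$ on every site. In the string basis,
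\begin{equation}
\cW=e^{-\gamma N}\mathcal U .
\end{equation}
We always restrict $\cW$ to traceless operators. The gap is $\Delta=-\log\spr\cW$, where $\spr$ denotes the spectral radius. It is also the decay rate of the DFF $F(t)=1+\Tr\,\cW^t$ of the given circuit, since $\limsup_t t^{-1}\log|F(t)-1|=-\Delta$. The singular values of $\cW$ lie between $e^{-\gamma L}$ and $e^{-\gamma}$, so
\begin{equation}\label{eq:trivial}
\gamma\leq\Delta\leq\gamma L .
\end{equation}
All gates are drawn once and repeated in every period. An overline denotes the average over this draw.

\subsection{Rare regions in the DRPM}

In the DRPM, $W$ consists of independent Haar on-site gates followed by a diagonal gate ${\rm diag}(e^{\ii\varphi_{jk}})$ on every bond. The phases are independent centered Gaussians, normalized by $|\overline{e^{\ii\varphi}}|^2=e^{-\varepsilon}$. In the Haar brickwork circuit simulated in Ref.~\cite{YS}, $W$ consists of two layers of independent Haar two-site gates.

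\medskip
\noindent\textbf{Result 1.} \textit{Take either model at fixed $q$, with open or periodic boundary conditions, and let $\beta=L^{-1/(40q^4)}$. For any $\gamma=\gamma(L)\geq2\beta$, with probability tending to one as $L\to\infty$,}
\begin{equation}\label{eq:rare}
\gamma\leq\Delta\leq\gamma+\beta .
\end{equation}

Hence $\lim_{\gamma\to0}\lim_{L\to\infty}\Delta=0$, where limits in $L$ are understood in probability. This is consistent with the calculation of Ref.~\cite{YS}, in which $q\to\infty$ comes first, and with its small-size data. It shows, however, that these data cannot be extrapolated to the typical gap at $L=\infty$.

The cause is a site whose two bonds are almost trivial. Such inclusions are known to slow the decay of correlations in disordered Floquet systems~\cite{griffiths}. Because $\cW$ is not normal, a long-lived operator does not by itself imply a slow eigenvalue, and the proof in Methods supplies this step.

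\subsection{Anomalous relaxation in dual-unitary circuits}

A two-site gate $U$ is dual-unitary if both $U$ and the reshuffled matrix $\tilde U^{jl}_{ik}=U^{kl}_{ij}$ are unitary~\cite{BKP}. On a ring of even length $L$, let
\begin{equation}\label{eq:model}
W=\prod_{x\ \rm even}U_x\prod_{x\ \rm odd}U_x,\qquad
U_x=(u_{x1}\otimes u_{x2})V_x(u_{x3}\otimes u_{x4}),
\end{equation}
where $U_x$ acts on sites $x$ and $x+1$. The $u_{xi}$ are Haar distributed, the $V_x$ are identically distributed dual-unitary gates, and all are independent. A fixed $V_x=V$ is allowed. We only assume that the circuit is interacting: with positive probability, $V_x$ is not a SWAP up to on-site gates.

Two rates govern the gap. Both are built from the light-ray maps of Ref.~\cite{BKP},
\begin{equation}
M_+(O)=q^{-1}\Tr_1[U(O\otimes I)U^\dagger],\qquad
M_-(O)=q^{-1}\Tr_2[U(I\otimes O)U^\dagger],
\end{equation}
which act on traceless $O$ as real $n\times n$ contractions. The first rate describes a single-site operator that crosses two gates per period:
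\begin{equation}
\Delta_1=2\min\{\chi_+,\chi_-\},\qquad
\chi_\pm=-\lim_{k\to\infty}\frac1k\,\overline{\log\|M_\pm(U_k)\cdots M_\pm(U_1)\|}.
\end{equation}
The second bounds the decay of all larger operators. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $M_\pm^TM_\pm$, and write $\langle f(\lambda)\rangle_\pm=n^{-1}\sum_j\overline{f(\lambda_j)}$. Then
\begin{equation}\label{eq:mu}
\Delta_2=-\log\mu,\qquad
\mu=\max_\pm\left\|\begin{pmatrix}
\langle\lambda^2\rangle_\pm&\langle\lambda(1-\lambda)\rangle_\pm/\sqrt n\\
\langle\lambda(1-\lambda)\rangle_\pm/\sqrt n&\langle(1-\lambda)^2\rangle_\pm/n
\end{pmatrix}\right\|.
\end{equation}
Both rates are strictly positive in every interacting circuit (see Methods). We call an event \emph{exponentially likely} if it fails with a probability that is exponentially small in $L$.

\medskip
\noindent\textbf{Result 2.} \textit{Fix an interacting ensemble \eqref{eq:model} and $\eta>0$. There are constants $c_0,C>0$, independent of $L$ and $\gamma$, with the following properties.}

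\noindent\textit{(i) It is exponentially likely that, for all $\gamma>0$,}
\begin{equation}\label{eq:main1}
c_0\min\{\gamma L,1\}\leq\Delta\leq\gamma L .
\end{equation}
\textit{(ii) It is exponentially likely that, for all $\gamma\geq C/L$,}
\begin{equation}\label{eq:main2}
\Delta\geq\min\{\gamma+\Delta_1,\ 2\gamma+\Delta_2\}-\eta .
\end{equation}
\textit{(iii) With probability tending to one, for all $\gamma\geq\max\{C/L,\ \Delta_1-\Delta_2+\eta\}$,}
\begin{equation}\label{eq:main3}
|\Delta-\gamma-\Delta_1|\leq\eta .
\end{equation}
\textit{If $\Delta_1=\infty$, then (ii) holds with any fixed finite number in its place.}
\medskip

Part (ii) establishes anomalous relaxation for the whole class. When $\gamma\to0$ after $L\to\infty$, the gap is at least $\min\{\Delta_1,\Delta_2\}>0$, while in the opposite order it vanishes. If $\Delta_1<\Delta_2$, part (iii) identifies the limit as $\Delta_1$. All the scaling regimes of Eq.~\eqref{eq:YS} then have finite-$q$ counterparts, listed in Table~\ref{tab}.

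\begin{table}[h]
\caption{Gap at large $L$ for $\gamma=\gamma_0L^\alpha$. The last column assumes $\Delta_1<\Delta_2$.}
\label{tab}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\hline
&DRPM, $q=\infty$, averaged~\cite{YS}&Dual-unitary, finite $q$, single circuit\\
\hline
$\alpha<-1$&$\gamma_0L^{1+\alpha}$&between $c_0\gamma_0L^{1+\alpha}$ and $\gamma_0L^{1+\alpha}$\\
$\alpha=-1$&$\min\{\gamma_0,2\varepsilon\}$&between $c_0\min\{\gamma_0,1\}$ and $\gamma_0$\\
$-1<\alpha<0$&$2\varepsilon$&$\Delta_1$\\
$\alpha\geq0$&$\gamma+2\varepsilon$&$\gamma+\Delta_1$\\
\hline
\end{tabular}
\end{table}

\subsection{Exact gap of qubit circuits}

Up to on-site gates, every interacting dual-unitary qubit gate is $V={\rm SWAP}\,e^{\pm\ii\theta\sigma^z\otimes\sigma^z/2}$ with $0<\theta\leq\pi/2$~\cite{BKP}. We show in Methods that $\Delta_1=2(1-\theta\cot\theta)$, and that $\Delta_1<\Delta_2$ for $\theta\leq\pi/3$. Therefore, for any $\gamma=\gamma(L)$ with $\gamma L\to\infty$,
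\begin{equation}\label{eq:qubit}
\lim_{L\to\infty}(\Delta-\gamma)=2(1-\theta\cot\theta),\qquad 0<\theta\leq\pi/3 .
\end{equation}
The anomalous gap thus opens as $2\theta^2/3$ at weak interaction.

For $\pi/3<\theta\leq\pi/2$, the anomalous gap is at least $0.79$, and Eq.~\eqref{eq:qubit} still holds at every fixed positive $\gamma>\Delta_1-\Delta_2$. At the iSWAP point $\theta=\pi/2$ we have $\Delta_1=2$ and $\Delta_2=\log3$. The strong-dissipation value $\gamma+2$ of Ref.~\cite{kim} is therefore exact for all $\gamma>2-\log3\approx0.90$, and the gap is at least $\log3$ in the dissipationless limit.

\subsection{Recovering the large-$q$ gap}

Following each random phase gate by a SWAP gives the dual-unitary gate $V_x={\rm SWAP}\,{\rm diag}(e^{\ii\varphi_{jk}})$. For this ensemble, $\Delta_1\to2\varepsilon$ and $\Delta_2\to4\varepsilon$ as $q\to\infty$ (see Methods). Part (iii) then applies at all sufficiently large finite $q$ and gives
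\begin{equation}
\lim_{q\to\infty}\lim_{L\to\infty}\Delta=\gamma+2\varepsilon,\qquad
\lim_{q\to\infty}\lim_{\gamma\to0}\lim_{L\to\infty}\Delta=2\varepsilon .
\end{equation}
This is the gap of Eq.~\eqref{eq:YS}, now for individual circuits and with $q\to\infty$ taken last. For the original DRPM, Result 1 shows that the same two limits are $\gamma$ and $0$.

\section{Discussion}

At finite $q$, quenched disorder can either destroy anomalous relaxation or make it provable. In the DRPM, an operator can remain at the most weakly coupled site, which then sets the gap. In a dual-unitary circuit, the edges of an operator travel at the speed of light and keep meeting independent gates. Each encounter costs a fixed factor, whatever the size of the operator. Noise is needed only to remove operators of extensive weight, and a rate of order $1/L$ suffices for that.

Reference~\cite{jacoby} argued, in an open geometry, that the gap of a chaotic dual-unitary circuit is extensive because all operators eventually grow. On a ring, an operator can also follow a light ray indefinitely, and part (iii) shows that this gives a finite gap.

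Several questions remain open. For $\gamma\leq\Delta_1-\Delta_2$, which includes strongly interacting qubits at weak noise, we have bounds on the gap but not its value. The constant $c_0$ is not sharp. We have treated only depolarizing noise and have not addressed the ramp of the DFF. Finally, both results use spatial disorder, so neither applies to translation-invariant circuits.

\section{Methods}

Norms are operator norms unless marked HS (Hilbert-Schmidt). Constants may depend on $q$ and on the ensemble, and $L$ is taken sufficiently large once all constants are fixed.

\subsection{Reduction to weight-one operators}

Let $P$ project onto the $nL$ strings of weight one, and $Q$ onto those of weight at least two. Set $\cA=e^\gamma\cW$, so that $\|\cA\|\leq1$ and $\|Q\cA\|\leq e^{-\gamma}$. Define
\begin{equation}
\Sigma(z)=\sum_{k\geq1}z^k\Sigma_k,\qquad \Sigma_k=P\cA(Q\cA)^{k-1}P,\qquad D(z)=\det[1-\Sigma(z)].
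\end{equation}
For $|z|\spr(Q\cA Q)<1$, the Schur complement formula gives
\begin{equation}\label{eq:schur}
\det(1-z\cA)=\det(1-zQ\cA Q)\,D(z),\qquad [1-\Sigma(z)]^{-1}=P(1-z\cA)^{-1}P .
\end{equation}
In this disk, the zeros of $D$ are precisely the inverse eigenvalues of $\cA$.

\subsection{Proof of Result 1}

We construct a quantity $f_t$ that must be small if $\Delta>\gamma+\beta$, and then use one rare site to show that it is unlikely to be small. Write $\log D(z)=-\sum_{t\geq1}f_tz^t/t$ near $z=0$. Differentiating and using Eq.~\eqref{eq:schur},
\begin{equation}\label{eq:ft}
f_t=\sum_{k=1}^tk\,\Tr[\Sigma_kP\cA^{t-k}P].
\end{equation}
Fix $t=\lceil\beta^{-2}\rceil$. Since $\|\Sigma_k\|\leq e^{-2\beta(k-1)}$, on $|z|\leq e^\beta$ we have $\|\Sigma(z)\|\leq e^\beta/(1-e^{-\beta})\leq L$. Hence $\log|D|\leq nL\log(1+L)\leq L^2$ there. If $\Delta>\gamma+\beta$, then $D$ has no zero in this disk, and $\log D$ is analytic in it. Carath\'eodory's inequality bounds the $t$th Taylor coefficient of a function $g$ with $g(0)=0$ by $2R^{-t}\max_{|z|=R}{\rm Re}\,g$. Thus
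\begin{equation}\label{eq:small}
\Delta>\gamma+\beta\quad\Longrightarrow\quad |f_t|\leq2tL^2e^{-\beta t}\leq1/t .
\end{equation}

Both models consist of independent Haar on-site gates followed by independent bond gates. (For the brickwork circuit, inserting such on-site gates does not change the law of $W$.) Put $\delta=t^{-5}$. The two bond gates at a given bulk site are both within $\delta$ of the identity with probability at least ${\rm const}\cdot\delta^{2q^4}\geq{\rm const}\cdot L^{-1/2}$. These events are independent for the sites $2,4,\dots$, so with probability tending to one there is a first such site $y$.

Deleting the two bond gates at $y$ gives a circuit $W^0=u\otimes W'$. The gate $u$ at $y$ is Haar distributed and independent of $(y,W')$, and $\|\cA-\cA^0\|\leq4\delta$. Each trace in Eq.~\eqref{eq:ft} is a sum of diagonal elements, on weight-one strings, of a product of $t$ factors $\cA$ and weight projections. By the light cone, at most $n(4t+3)$ of these elements are affected by the deletion. Each changes by at most $4t\delta$. Therefore $|f_t-f_t^0|=O(t^4\delta)=O(1/t)$.

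For the decoupled circuit, $\Sigma^0(z)$ is the direct sum of $z\,{\rm Ad}_u$, where ${\rm Ad}_u$ is conjugation by $u$ on traceless matrices, and a block that does not depend on $u$. Consequently,
\begin{equation}
f_t=|\Tr\,u^t|^2-1+f'_t+O(1/t),
\end{equation}
with $f_t'$ independent of $u$. By a theorem of Rains~\cite{rains}, for $t\geq q$ the eigenvalues of $u^t$ are independent and uniform on the unit circle. So $|\Tr\,u^t|^2$ has a fixed law without atoms, and the probability that it falls in a prescribed interval of length $O(1/t)$ tends to zero, uniformly in the interval. Together with Eqs.~\eqref{eq:small} and \eqref{eq:trivial}, this proves Eq.~\eqref{eq:rare}.

\subsection{Operator histories in dual-unitary circuits}

We expand the dynamics in histories of strings and sort them by weight, as in the Pauli-path method~\cite{aharonov}. The disorder is averaged with a transfer matrix in the space direction, as in Ref.~\cite{BKPsff}. It is useful to allow complex noise, $\cW_\zeta=\zeta^N\mathcal U$ with $|\zeta|\leq1$.

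\subsubsection{Positivity of the rates}

All the $\lambda_j$ equal one only if $U$ maps the operators of one site onto those of the other, that is, if $U$ is a SWAP up to on-site gates. In an interacting circuit, therefore, $\langle\lambda\rangle_\pm<1$. The matrix in Eq.~\eqref{eq:mu} is $\langle vv^T\rangle_\pm$ with $v=(\lambda,(1-\lambda)/\sqrt n)^T$. It is positive semidefinite with trace in $(0,1)$, so $0<\Delta_2<\infty$.

By Schur's lemma, $\overline{M_\pm^TM_\pm}$ is $\langle\lambda\rangle_\pm$ times the identity. A product $X$ of $k$ independent maps thus has $\overline{\|X\|_{\rm HS}^2}=n\langle\lambda\rangle_\pm^k$, an average also used in Ref.~\cite{aravinda}. Jensen's inequality and $\|X\|\geq|\det X|^{1/n}$ give
\begin{equation}\label{eq:chi}
0<-\log\langle\lambda\rangle_\pm\leq2\chi_\pm\leq-\langle\log\lambda\rangle_\pm .
\end{equation}

\subsubsection{Motion of the edges}

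A circuit of $t$ periods has layers $s=1,\dots,2t$. The wire $(x,s)$ is site $x$ just after layer $s$, with $s=0$ the input, and the wires with a given $x$ form a \emph{column}. A \emph{history} assigns a label in $\{0,\dots,n\}$ to each wire. A wire is occupied if its label is nonzero. For $x+s$ even, there is a gate with lower legs $a=(x,s-1)$, $b=(x+1,s-1)$ and upper legs $c=(x,s)$, $d=(x+1,s)$. Using the same letters for the labels, its amplitude is the real number
\begin{equation}
G^{cd}_{ab}=q^{-2}\Tr[(e_c\otimes e_d)U_x(e_a\otimes e_b)U_x^\dagger]
=q^{-2}\Tr[(e_b^T\otimes e_d)\tilde U_x(e_a\otimes e_c^T)\tilde U_x^\dagger].
\end{equation}
Hence $G$ is orthogonal both as a map $(a,b)\to(c,d)$ and as a map $\tilde G:(a,c)\to(b,d)$. Since $G^{00}_{00}=1$, a history with nonzero amplitude obeys the \emph{vertex rule}: if one of the pairs $ab$, $cd$, $ac$, $bd$ is empty, then all four legs are empty. We consider only such histories. A wire with $x+s$ odd is a right mover (a leg $a$ or $d$), and the others are left movers.

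Suppose that a nonempty history has an empty column, and cut the ring there. Let $\ell(s)$ and $r(s)$ be the leftmost and rightmost occupied sites. If the left edge is a left mover, it enters a gate with $a=0$, so $c\neq0$. It then steps by $-1$ and remains a left mover. If it is a right mover, it either steps by $+1$ and remains one ($c=0$), or stays in place and becomes a left mover ($c\neq0$). The right edge is the mirror image. The increments are therefore consecutive pieces of the sequences
\begin{equation}\label{eq:edges}
\ell:\ \dots,+1,+1,0,-1,-1,\dots\qquad\quad r:\ \dots,-1,-1,0,+1,+1,\dots
\end{equation}
This is a form of the maximal operator growth of dual-unitary circuits~\cite{claeys,jacoby}. It has three consequences.

(E1) The width $r-\ell$ is convex in $s$. In particular, the times at which the weight is one form an interval.

(E2) If the width is constant over two or more layers, then the two edges have a common constant increment, $+1$ or $-1$.

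(E3) The history spans at least $2t$ columns. Indeed, let $\ell$ make $i$ inward steps and $r$ make $j$, with $i\leq j$ by symmetry. Then $r(0)\geq\ell(i)+i$ and $\ell(2t)\leq\ell(i)-(2t-i-1)$.

Property (E3) applies separately to each maximal run of occupied columns, because erasing the other runs preserves the vertex rule.

\subsubsection{Haar averaging at an edge}

Let $E$ project onto one of the patterns $(a\neq0,c=0)$ or $(a=0,c\neq0)$ of the left pair of legs. Then $\tilde GE=\Pi\tilde G$, with the random projection $\Pi=\tilde GE\tilde G^T$. Likewise, if $E$ projects onto $(b=0,d\neq0)$ or $(b\neq0,d=0)$, then $E\tilde G=\tilde G\Pi$ with $\Pi=\tilde G^TE\tilde G$. In all four cases,
\begin{equation}\label{eq:Pi}
\|\overline{\Pi\otimes\Pi}\|\leq\mu .
\end{equation}

To prove this, take the first pattern. The vertex rule forces $d\neq0$, so $\Pi=YY^T$ for an isometry $Y$ from $\mathbb C^n$ into the space with $d\neq0$. Let $E_0$ and $E_1$ project onto the parts of that space with $b=0$ and $b\neq0$. They have ranks $n$ and $n^2$, and
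\begin{equation}
Y^TE_0Y=M_+^TM_+,\qquad Y^TE_1Y=1-M_+^TM_+ .
\end{equation}
The norm in Eq.~\eqref{eq:Pi} is the top eigenvalue of the map $X\mapsto\overline{\Pi X\Pi}$, which is positive semidefinite in the HS inner product. It has a top eigenvector $X\geq0$, because $\Tr(X\Pi X\Pi)\leq\Tr(|X|\Pi|X|\Pi)$ for Hermitian $X$. The map commutes with independent on-site rotations of the legs $b$ and $d$. Averaging $X$ over these rotations gives an invariant top eigenvector, which is nonzero since its trace is positive. The ranges of $E_0$ and $E_1$ are inequivalent irreducible representations, so this eigenvector is a combination of $E_0$ and $E_1$. In the orthonormal basis $E_0/\sqrt n$, $E_1/n$, the map is exactly the matrix in Eq.~\eqref{eq:mu}. The other three patterns replace $M_+$ by $M_-^T$, $M_+^T$, and $M_-$, respectively, which proves Eq.~\eqref{eq:Pi}.

Now let $\Pi$ and $\Pi'$ be two such projections, each tensored with an identity, and let $\sT$ be a random contraction, arbitrarily correlated with them. For unit vectors $\phi$ and $\psi$,
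\begin{equation}
\big|\langle\phi|\overline{(\Pi\sT\Pi')^{\otimes2}}|\psi\rangle\big|
\leq\overline{\|\Pi^{\otimes2}\phi\|\,\|\Pi'^{\otimes2}\psi\|}
\leq\langle\phi|\overline{\Pi^{\otimes2}}|\phi\rangle^{1/2}\langle\psi|\overline{\Pi'^{\otimes2}}|\psi\rangle^{1/2}.
\end{equation}
The same argument applies with one projection omitted, so
\begin{equation}\label{eq:cost}
\|\overline{(\Pi\sT)^{\otimes2}}\|\leq\mu^{1/2},\qquad
\|\overline{(\sT\Pi')^{\otimes2}}\|\leq\mu^{1/2},\qquad
\|\overline{(\Pi\sT\Pi')^{\otimes2}}\|\leq\mu .
\end{equation}
These bounds hold however many other copies of the same gate $\sT$ contains. This is what allows us to treat a time-periodic circuit at finite $q$.

\subsubsection{Amplitudes between strings of low weight}

Fix $0<\delta_0\leq1/20$ such that $q^{8t}\mu^{L/2}\leq\mu^{2t}$ for all $t\leq\delta_0L$. Take such a $t$, and two strings $S,S'$ with weights in $[2,K]$, where $K=\lfloor\kappa L\rfloor$ and $\kappa>0$ is small. We distinguish three kinds of pairs.

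The pair is \emph{wide} if the two supports do not fit together in an arc of $4t+1$ sites. It is \emph{rigid} if they do, and both endpoints of $S'$ are those of $S$ shifted by the same amount, $2t$ or $-2t$. All other pairs are \emph{exceptional}. We claim that, for wide or rigid pairs and $|\zeta|=1$,
\begin{equation}\label{eq:amp}
\overline{|\langle S'|\cW_\zeta^t|S\rangle|^2}\leq\mathcal N^2\mu^{2t-3K},\qquad
\mathcal N=3\sum_{k\leq6K}\binom Lk2^k .
\end{equation}

Fix the bottom and top label of each column to those of $S$ and $S'$. The remaining labels span a space of dimension $q^{2(2t-1)}$. The gates between columns $x$ and $x+1$ define a real matrix $\sT_x$ between two such spaces. It is a tensor product of copies of $\tilde G$ and one submatrix of $\tilde G$, which comes from the gate in the first or last layer. Hence $\sT_x$ is a contraction, and it depends only on $U_x$. The amplitude is the trace of the product of the $\sT_x$ around the ring, with nonrandom diagonal phases from $\zeta^N$ in between. By independence, its mean square is the trace of a product of averaged two-copy matrices. This remains true when nonrandom projections are inserted. We bound such a trace by the rank of the product times the product of the norms.

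\emph{Rigid pairs.} By the light cone, all histories avoid a common column, where we insert the rank-one projection onto the empty state. Suppose that the shift is $+2t$. Both edges must then step by $+1$ in every layer. In each of the layers $2,\dots,2t-1$, the gate at the left edge has $(a\neq0,c=0)$, and the gate at the right edge has $(b=0,d\neq0)$. We insert these $2(2t-2)$ projections. Each $\sT_x$ receives at most one of each kind, and they sit on different gates because $\ell<r$. By Eq.~\eqref{eq:cost}, the mean square is at most $\mu^{2t-2}$. The shift $-2t$ uses the other two patterns.

\emph{Wide pairs.} Give a column the type $\emptyset$ if it is empty, and the type R or L if its lowest occupied wire is a right or left mover. Call a step $x\to x+1$ \emph{free} if neither site belongs to the support of $S$ or $S'$. At most $4K$ steps are not free, and the free steps form at most $2K$ stretches.

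In a free step, the gate in the first or last layer is empty. Either both columns are empty, or the lowest occupied gate contains the lowest occupied wire of both. In the latter case, column $x$ has type L if and only if $a=0$ at this gate, and column $x+1$ has type R if and only if $b=0$. The vertex rule excludes $a=b=0$. So the only change of type in a free step is R$\to$L, and it occurs at most once per stretch. A sequence of types thus has at most $6K$ changes, and at most $\mathcal N$ sequences contribute.

Fix one sequence by inserting the corresponding projections. In a free R$\to$R step, the projection on column $x+1$ imposes $(b=0,d\neq0)$ on the lowest occupied pair of legs. As $\tilde G$ preserves whether a pair is empty, we can move this projection through $\sT_x$. It becomes the direct sum, over the height of the lowest occupied pair, of $\Pi$ acting on that pair. The gate is the same at all heights, so this sum has the form $\Pi\otimes1$ in a fixed basis. By Eq.~\eqref{eq:cost}, the step costs $\mu^{1/2}$. A free L$\to$L step costs the same, using $(a=0,c\neq0)$ on column $x$.

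If the sequence has $m$ occupied columns, at least $m-6K$ steps are of these two kinds. When $m<L$, the rank is at most one. Moreover $m\geq4t$, because either one run contains both supports, or there are at least two runs and (E3) applies to each. When $m=L$, the rank is at most $q^{8t}$, which is compensated by the choice of $\delta_0$. In both cases the mean square is at most $\mu^{2t-3K}$. Summing over sequences with the triangle inequality proves Eq.~\eqref{eq:amp}.

Let $\cG_t(\zeta)$ be the matrix that retains only the wide and rigid entries of $\cW_\zeta^t$ between strings of weight in $[2,K]$. The number of such strings, $\mathcal N$, and $\mu^{-3K}$ all grow at exponential rates in $L$ that vanish as $\kappa\to0$. Each entry is a polynomial in $\zeta$ of degree at most $tL$, so the maximum of its squared modulus on the unit circle is at most $tL+1$ times the mean over the circle. We sum Eq.~\eqref{eq:amp} over entries to bound the HS norm, and apply Markov's inequality and a union bound over $t$. With probability at least $1-e^{-\kappa L}$,
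\begin{equation}\label{eq:good}
\|\cG_t(\zeta)\|\leq e^{h(\kappa)L}\mu^t\qquad\text{for all }t\leq\delta_0L\text{ and }|\zeta|=1,
\end{equation}
where $h(\kappa)\to0$ as $\kappa\to0$.

\subsection{Decay in the two weight sectors}

Let $\cR=P\,\mathcal UP$ and $\cX_\zeta=Q\cW_\zeta Q$. If $\Delta_1=\infty$, replace it from now on by any finite positive number. We show that for every small $\nu>0$ there is a $C$ such that the following bounds are exponentially likely to hold for all $t\geq0$ and all $|\zeta|\leq e^{-C/L}$:
\begin{align}
\|\cR^t\|&\leq e^{\nu L}\,e^{-(\Delta_1-\nu)t},\label{eq:R}\\
\|\cX_\zeta^t\|&\leq e^{\nu L}\,|\zeta|^{2t}e^{-(\Delta_2-\nu)t}.\label{eq:X}
\end{align}
It suffices to prove them without the factor $e^{\nu L}$ at a single time $t_0$ with $t_0\max\{\Delta_1,\Delta_2\}\leq\nu L$. General $t$ then follows from submultiplicativity, $\|\cR\|\leq1$, and $\|\cX_\zeta\|\leq|\zeta|^2$.

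We choose the constants in the following order, assuming $\nu<\Delta_2$. First take an integer $J\geq24\Delta_2/\nu$. Next take $\tau=\lfloor\delta L\rfloor$ and $t_0=J\tau$, with $\delta>0$ so small that the condition on $t_0$ holds and $t_0\leq\delta_0L$. Then take $\kappa$ so small that $2K<\tau$ and
\begin{equation}
g:=e^{h(\kappa)L}\mu^{\tau-2K}\leq e^{-(\Delta_2-\nu/4)\tau}.
\end{equation}

\subsubsection{Weight one}

By (E1) and (E2), a history that contributes to $\cR^t$ is a light ray. Hence $\|\cR^{t_0}\|$ is the largest norm among $L$ products, each of $2t_0$ independent maps $M_+$ or $M_-$. Choose $k$ such that the mean of $-\log\|M_\pm(U_k)\cdots M_\pm(U_1)\|$ exceeds $k(\Delta_1-\nu/2)/2$ for both signs. Splitting each product into groups of $k$ factors gives independent, identically distributed, nonnegative variables of this form. The Chernoff bound for the lower tail of their sum, and a union bound over the $L$ products, give Eq.~\eqref{eq:R}.

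\subsubsection{Weight at least two}

Assume Eq.~\eqref{eq:good}. Let $N_j$ be the weight after period $j$, and sort the histories by $m=\sum_{j=1}^{t_0}N_j$:
\begin{equation}
\cX_\zeta^{t_0}=\sum_{m=2t_0}^{Lt_0}\zeta^mB_m .
\end{equation}
Cauchy's formula on the unit circle gives $\|B_m\|\leq1$. We need a better bound for $m\leq K^2$.

Divide the periods into $J$ slots of length $\tau$. If $m\leq K^2$, any $K$ consecutive periods include one with $N_j\leq K$. In each slot, mark the first such time among the first $K$ periods and the last such time among the last $K$ periods. Let $\mathcal Y_\zeta$ be the sum of all histories of $\cX_\zeta^{t_0}$ for which these $2J$ marked times exist. For $m\leq K^2$, $B_m$ is also the coefficient of $\zeta^m$ in $\mathcal Y_\zeta$. It is therefore enough to bound $\mathcal Y_\zeta$ on $|\zeta|=1$.

There are at most $K^{2J}$ choices of marked times. Each contributes a product of $J$ blocks $P_K\cX_\zeta^tP_K$ with $\tau-2K\leq t\leq\tau$, where $P_K$ projects onto weights in $[2,K]$. The blocks are separated by products of $\cW_\zeta$ and weight projections, which are contractions.

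In the wide and rigid entries of a block, the intermediate projections $Q$ are redundant. A rigid pair has constant positive width, and a history that passes through weight one cannot join a wide pair, by the light cone. Each block is thus $\cG_t+\mathcal E_t$, where $\mathcal E_t$ contains the exceptional entries. We have $\|\cG_t\|\leq g\leq1$, and hence $\|\mathcal E_t\|\leq2$.

No history has more than six exceptional blocks. If it has one, the light cone confines the entire history to an arc of $8t_0+1<L/2$ sites, so its width is convex throughout. In an exceptional block the width is at most $4\tau$, and by (E2) it is not constant. The layers in which the width strictly decreases while being at most $4\tau$ are consecutive, and there are at most $4\tau$ of them. Since a slot has $2\tau$ layers, they meet at most three slots. The same holds for increasing width, which gives six in total.

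On expanding the product of blocks, all terms with more than six factors $\mathcal E_t$ therefore vanish. For $m\leq K^2$, it follows that
\begin{equation}
\|B_m\|\leq K^{2J}2^{J+6}g^{J-6}\leq K^{2J}2^{J+6}e^{-(\Delta_2-\nu/2)t_0}.
\end{equation}
Summing over all $m$,
\begin{equation}
\|\cX_\zeta^{t_0}\|\leq Lt_0\,|\zeta|^{2t_0}\left[K^{2J}2^{J+6}e^{-(\Delta_2-\nu/2)t_0}+|\zeta|^{K^2-2t_0}\right].
\end{equation}
As $K^2$ is of order $L^2$ and $t_0$ is of order $L$, we can choose $C$ such that $|\zeta|^{K^2-2t_0}\leq e^{-\Delta_2t_0}$ for $|\zeta|\leq e^{-C/L}$. The polynomial prefactors are absorbed by $e^{\nu t_0/2}$, which proves Eq.~\eqref{eq:X}.

\subsection{Proof of Result 2}

We work on the event that Eqs.~\eqref{eq:R} and \eqref{eq:X} hold, with $\nu\leq\eta/(20n+20)$.

\subsubsection{Lower bounds}

Take $t=\lfloor L/5\rfloor$ and insert $P+Q$ at the times $0,\dots,t$ in $\cW_\zeta^t$. A history that has weight one at some time stays within $4t+1<L$ sites. By (E1), the times at which $P$ appears thus form an interval, leaving at most $(t+1)^2$ terms. Each term contains at most two powers of $\cX_\zeta$, one power of $\zeta\cR$, and two transition factors of norm at most $|\zeta|$. With $\Lambda=\max\{|\zeta|e^{-\Delta_1},|\zeta|^2e^{-\Delta_2}\}$, we obtain
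\begin{equation}\label{eq:norm}
\|\cW_\zeta^t\|\leq(t+1)^2e^{2\Delta_1+3\nu L}(\Lambda e^\nu)^t\leq(\Lambda e^{17\nu})^t
\qquad\text{for }|\zeta|\leq e^{-C/L}.
\end{equation}
Since $\spr\cW\leq\|\cW^t\|^{1/t}$, this proves (ii).

For (i), choose $\eta=\frac12\min\{\Delta_1,\Delta_2\}$. Then $\Delta\geq\eta$ for $\gamma\geq C/L$. The matrix polynomial $\cW_\zeta^t$ has norm at most $1$ on $|\zeta|=1$ and, by Eq.~\eqref{eq:norm}, at most $e^{-\eta t}$ on $|\zeta|=e^{-C/L}$. Hadamard's three-circle theorem, applied to its matrix elements between unit vectors, gives $\|\cW^t\|\leq e^{-\eta t\gamma L/C}$ for $\gamma\leq C/L$. Hence $\Delta\geq\eta\gamma L/C$ in this range. Together with Eq.~\eqref{eq:trivial}, this proves (i).

\subsubsection{Upper bound}

It remains to show that the light rays produce an eigenvalue of the full channel. The matrix $\cR^{L/2}$ is block diagonal. Its $n\times n$ blocks are the cyclic reorderings of two products $X_\pm$ of the $L$ maps $M_\pm$ around the ring, so it has at most $2n$ distinct eigenvalues. By the Furstenberg-Kesten theorem~\cite{FK}, $L^{-1}\log\|X_\pm\|\to-\chi_\pm$ in probability.

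To pass from the norm to the spectral radius, note that $X_\pm$ has the same law as ${\rm Ad}_uX_\pm$ for an independent Haar $u$. For fixed $X\neq0$, the real-analytic function $u\mapsto\Tr({\rm Ad}_uX)$ is not identically zero, because ${\rm Ad}$ is irreducible. Its zero set therefore has measure zero. By compactness, the probability that $|\Tr({\rm Ad}_uX)|\leq n/L$ tends to zero uniformly over $\|X\|=1$. With probability tending to one, we thus have $\spr X_\pm\geq\|X_\pm\|/L$, and so
\begin{equation}\label{eq:sprR}
\spr\cR>e^{-\Delta_1-\nu}.
\end{equation}

Choose $R$ with $\Delta_1+\nu\leq\log R\leq\Delta_1+2\nu$ such that no eigenvalue of $(R\cR)^{L/2}$ has modulus in $(1/2,2)$. This is possible because only a set of length $O(1/L)$ is excluded. On $|z|=R$, Eq.~\eqref{eq:R} gives $\|(z\cR)^k\|\leq e^{3\nu L}$ for $k\leq L/2$. Each block $Y$ of $(z\cR)^{L/2}$ satisfies $\|(1-Y)^{-1}\|\leq\|1-Y\|^{n-1}/|\det(1-Y)|$, with $|\det(1-Y)|\geq2^{-n}$. Therefore
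\begin{equation}\label{eq:res}
\|(1-z\cR)^{-1}\|=\Big\|\sum_{k=0}^{L/2-1}(z\cR)^k\,[1-(z\cR)^{L/2}]^{-1}\Big\|\leq4^nL\,e^{3n\nu L}.
\end{equation}

Now let $\gamma$ be as in (iii). We have $\Sigma_1=\cR$, and $\Sigma_k=0$ for $2\leq k\leq L/5$ by (E1). Equation~\eqref{eq:X} gives
$\|(Q\cA Q)^k\|\leq e^{\nu L}e^{-(\Delta_1+\eta-\nu)k}$. Hence Eq.~\eqref{eq:schur} applies on $|z|\leq R$, and there
\begin{equation}\label{eq:tail}
\|\Sigma(z)-z\cR\|=O\big(e^{\nu L-(\eta-3\nu)L/5}\big),
\end{equation}
uniformly in $\gamma$. By the choice of $\nu$, the product of the bounds \eqref{eq:res} and \eqref{eq:tail} tends to zero. The linear interpolation between $1-z\cR$ and $1-\Sigma(z)$ is thus invertible on $|z|=R$. By the argument principle, $D(z)$ and $\det(1-z\cR)$ have the same number of zeros inside this circle, and by Eq.~\eqref{eq:sprR} there is at least one. It follows that $\spr\cA\geq1/R$, that is, $\Delta\leq\gamma+\Delta_1+2\nu$. Together with (ii), this proves (iii).

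\subsection{Computation of the rates}

\subsubsection{Qubits}

For $V={\rm SWAP}\,e^{\pm\ii\theta\sigma^z\otimes\sigma^z/2}$, both light-ray maps equal ${\rm diag}(\cos\theta,\cos\theta,1)$ in the Pauli basis. Put $w=\sin^2\theta$, so that the $\lambda_j$ are $1-w$, $1-w$, and $1$. The on-site gates act as Haar rotations of $\mathbb R^3$. Before each gate, the direction of a propagated vector is therefore uniform and independent of the past, and the absolute value $z$ of its third component is uniform on $[0,1]$. The law of large numbers, applied to three basis vectors, gives
\begin{equation}
\Delta_1=-\int_0^1\log[1-w(1-z^2)]\,{\rm d}z=2(1-\theta\cot\theta).
\end{equation}
As a geometric mean of affine functions, $e^{-\Delta_1}$ is concave in $w$. On the other hand, $\mu=\max_{\|\phi\|=1}\langle(\phi\cdot v)^2\rangle$ is convex in $w$, since $v$ is affine in $w$. Both equal one at $w=0$. At $w=3/4$, that is, $\theta=\pi/3$,
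\begin{equation}
\mu=\frac14+\frac1{4\sqrt3}<0.40<0.45<e^{-2+2\pi/(3\sqrt3)}=e^{-\Delta_1}.
\end{equation}
Hence $\Delta_1<\Delta_2$ for all $0<\theta\leq\pi/3$. At $w=1$ we have $\mu=1/3$, so convexity gives $\mu<0.40$ for all $\theta\geq\pi/3$. Since $\Delta_1$ increases with $\theta$, $\min\{\Delta_1,\Delta_2\}>0.79$ in that range.

\subsubsection{Random phase gates}

For $V={\rm SWAP}\,{\rm diag}(e^{\ii\varphi_{jk}})$, the map $M_+$ fixes the diagonal matrices and multiplies $|j\rangle\langle j'|$, $j\neq j'$, by
\begin{equation}
\xi=\frac1q\sum_{k=1}^qe^{\ii(\varphi_{jk}-\varphi_{j'k})}.
\end{equation}
The same holds for $M_-$ with $\varphi$ transposed. A fraction $1/(q+1)$ of the $\lambda$'s thus equal one, and the others are distributed as $|\xi|^2$. The terms of $\xi$ are independent with mean $e^{-\varepsilon}$, so $\xi\to e^{-\varepsilon}$ in probability. Since $|\xi|\leq1$, we get $\langle\lambda\rangle_\pm\to e^{-2\varepsilon}$ and $\mu\to e^{-4\varepsilon}$.

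To control the logarithm, Hoeffding's inequality shows that $|\xi|<e^{-\varepsilon}/2$ has probability exponentially small in $q$. Integrating over one phase, which has a bounded density on the circle, gives $\overline{\log^2|\xi|}=O(\log^2q)$. By the Cauchy-Schwarz inequality, this rare event does not contribute in the limit, so $\langle\log\lambda\rangle_\pm\to-2\varepsilon$. Equations~\eqref{eq:chi} and \eqref{eq:mu} then yield $\Delta_1\to2\varepsilon$ and $\Delta_2\to4\varepsilon$.

\end{document}
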